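\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\half}{\tfrac12}
\allowdisplaybreaks[2]
\title{Polynomial Redundancy in Lossy Source Coding\\ with Two Interacting Encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The redundancy of variable-length lossy coding of a memoryless source is at
most logarithmic in the blocklength. We show that this law fails when the source
is divided between two encoders that take turns on a common channel. Let each
encoder observe $n$ independent fair bits, and let the decoder reproduce their
coordinatewise AND under Hamming distortion. At every average distortion $D$ with
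positive rate, the least expected length exceeds $nR(D)$ by at least order
$(n/\log n)^{1/9}$ and at most order $n^{1/3}(\log n)^{2/3}$. The case $D=0$ is
the almost-sure problem of finding the intersection of two random sets. The lower
bound allows any number of messages and unlimited shared randomness, and it holds
already for the entropy of the transcript. It follows from a converse for general
distortion measures on pairs of bits, whose conditions we verify by solving the
single-letter problem for AND at every distortion.
\end{abstract}

\section{Introduction}
The redundancy of a lossy code is the amount by which its expected length exceeds
$n$ times the rate-distortion function. With one encoder and a memoryless source
it is $O(\log n)$, and the question has been the coefficient. We ask whether the
order itself survives when the source is split between two encoders that may
interact.

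Zhang, Yang, and Wei~\cite{zyw} proved logarithmic bounds for one encoder.
Fan~\cite{fan} determined the coefficient under both average and almost-sure
constraints, and Flamich, Hill, Alajaji, and Linder~\cite{fhal} characterized the
optimal length within a constant. The first-order theory of interactive coding is
due to Kaspi~\cite{kaspi}, Ma and Ishwar~\cite{mi}, and Braverman and
Rao~\cite{br}; see \cite{mig} for a decoder that listens to the exchange. The
optimal zero-error rate for AND was found in \cite{mi,bgpw}, and Braverman, Garg,
Pankratov, and Weinstein~\cite{bgpw} showed that protocols with $r$ messages approach
their limit at speed $r^{-2}$. The saving from a small error probability was
estimated in~\cite{dfhl}. Terms of order $\sqrt n$ are known to occur in the
\emph{worst-case} length needed to simulate a protocol~\cite{tvvw}. They come from
fluctuations about the mean and give no bound on the expected length.

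We prove that the expected-length redundancy of AND is polynomial in $n$, at every
distortion level with positive rate. The sources are independent, so no binning is
involved, and every fixed protocol can be run on $n$ samples with $O(\log n)$
overhead. The obstacle to a converse is that a message need not cost anything
extra. A code may change speaker after every bit, spread a description over many
turns, and advance different coordinates at different times, so counting messages
proves nothing. We use instead the fact behind the one-encoder converse: the
posterior of a deterministic code is flat on its support. We show that if the
redundancy is small, flatness lets the first encoder predict, from a short hint,
when the second will settle each coordinate. We then show that no short hint can
do this. Our lower and upper exponents are $1/9$ and $1/3$; we do not determine the
exact one.

Section~\ref{sec:prelim} defines the problem and decomposes the redundancy.
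Section~\ref{sec:main} gives the results. Section~\ref{sec:converse} proves the
general converse, and Section~\ref{sec:and} treats the AND function.

\section{Problem Formulation and Preliminaries}\label{sec:prelim}
Logarithms are natural, $h$ is the binary entropy function,
$\ell(p)=\log\frac p{1-p}$, and $(u)_+=\max\{u,0\}$. Let $X=(X_1,\ldots,X_n)$ and
$Y=(Y_1,\ldots,Y_n)$ be independent and uniform on $\{0,1\}^n$. Encoder~1 observes
$X$ and encoder~2 observes $Y$. Let $\mathcal Z$ be finite and
$d:\{0,1\}^2\times\mathcal Z\to[0,\infty)$.

A \emph{deterministic code} is a finite binary tree. Each internal node belongs to
one encoder, which sends a bit that is a function of its own block. The transcript
$\Pi$ is the leaf reached, and it determines the output $Z\in\mathcal Z^n$. A
general code is a deterministic code selected by shared randomness $\Omega$,
independent of $(X,Y)$. Put $d_i=d(X_i,Y_i,Z_i)$ and
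\[
L_n(D)=\inf\,(\log2)\,\E|\Pi|,\qquad H_n(D)=\inf H(\Pi\mid\Omega),
\]
where $|\Pi|$ is the number of bits sent and both infima are over codes with
$\sum_i\E d_i\le nD$. By Kraft's inequality, $L_n(D)\ge H_n(D)$.

A \emph{single-letter protocol} with $r$ messages consists of finite-valued
variables $M_1,\ldots,M_r$ and an output that is a function of $M^r$. The message
$M_k$ is drawn from a kernel depending on $(X_1,M^{k-1})$ for odd $k$ and on
$(Y_1,M^{k-1})$ for even $k$. Define
\[
R_r(D)=\inf_{\E d\le D}I(X_1,Y_1;M^r),\qquad R(D)=\inf_rR_r(D).
\]
These functions are convex, since $M_1$ can carry a time-sharing variable. The
\emph{redundancy} is $L_n(D)-nR(D)$.

Fix a deterministic code. Let $\Pi_t$ be the node reached after $t$ bits, with
$\Pi_t=\Pi$ once a leaf is reached and for $t=\infty$. The inputs that reach a
node $v$ form a product set. Hence, given $v$, the blocks are independent and $X$
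is uniform on a set $A_v$. Put
\[
p_i(t)=\Pr\{X_i=1\mid\Pi_t\},\qquad q_i(t)=\Pr\{Y_i=1\mid\Pi_t\},
\]
and let $\mu_t$ be the product distribution with marginals $p_i(t)$. We write
$\mu_t(x_B)$ for its marginal on a set $B$ of coordinates. The pair $(p_i,q_i)$ is
a \emph{bi-martingale}~\cite{ah}: a martingale in which only the speaker's
component moves at each step. The same holds for the posteriors of a single-letter
protocol.

For $s\in[0,\infty]$, let
\[
\psi(p,q)=h(p)+h(q)-s\min_z\E_{p,q}\,d(X_1,Y_1,z),
\]
where the bits are independent with means $p$ and $q$. We use $s=\infty$ only for
$D=0$ and codes of zero distortion, with $\infty\cdot0=0$. A \emph{certificate} of
slope $s$ is a continuous function $\Psi:[0,1]^2\to\R$ that is concave in each
variable and satisfies $\Psi\ge\psi$. This is the method of \cite{mi,bgpw}. Along a
bi-martingale, $\Psi$ is a supermartingale. Thus every single-letter protocol
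satisfies
\begin{equation}
I(X_1,Y_1;M^r)+s\E d\ge2\log2-\Psi(\half,\half).
\label{eq:weak}
\end{equation}
We call the certificate \emph{tight at $D$} if
\begin{equation}
R(D)+sD=2\log2-\Psi(\half,\half).
\label{eq:tight}
\end{equation}

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $\Psi$ be tight at $D$. For a deterministic code, define
\begin{align*}
w_i&=\Psi(\half,\half)-\E\bigl[h(p_i(\infty))+h(q_i(\infty))\bigr]+s\E d_i,\\
T_X&=\sum_i\E h(p_i(\infty))-H(X\mid\Pi),\qquad
T_Y=\sum_i\E h(q_i(\infty))-H(Y\mid\Pi).
\end{align*}
These quantities are nonnegative, and
\begin{equation}
H(\Pi)+s\sum_i\E d_i-n\bigl(R(D)+sD\bigr)=\sum_iw_i+T_X+T_Y.
\label{eq:decomp}
\end{equation}
Moreover, $w_i$ is at least the total expected decrease of $\Psi(p_i,q_i)$ plus the
expected final value of $(\Psi-\psi)(p_i,q_i)$.
\end{lemma}
\begin{proof}
Substitute $H(\Pi)=2n\log2-H(X\mid\Pi)-H(Y\mid\Pi)$ and \eqref{eq:tight}.
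Subadditivity of entropy gives $T_X,T_Y\ge0$. Since $Z_i$ is a function of $\Pi$,
we have $w_i\ge\Psi(\half,\half)-\E\psi(p_i(\infty),q_i(\infty))$, which is the last
assertion.
\end{proof}

We need two further elementary facts. If $P,Q$ are distributions and
$\Phi=\log(Q/P)$, then $\E_P\Phi_+\le\E_Pe^\Phi\le1$, so
\begin{equation}
\E_P|\Phi|\le2+\KL(P\|Q).
\label{eq:abs}
\end{equation}

\begin{lemma}[Affine approximation]\label{lem:affine}
Suppose that two affine functions on $\{0,1\}^J$, with slope vectors $a$ and $a'$,
are each within $\theta$ of the same function on at least $24/25$ of the cube. Then
$\|a-a'\|_2^2\le32\theta^2$.
\end{lemma}
\begin{proof}
Their difference $f$ satisfies $|f|\le2\theta$ outside a fraction $2/25$ of the
cube. Under the uniform distribution, $\E f^4\le3(\E f^2)^2$. The Paley--Zygmund
inequality gives $\Pr\{f^2\ge\half\E f^2\}\ge1/12>2/25$. Hence
$\frac14\|a-a'\|_2^2\le\E f^2\le8\theta^2$.
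\end{proof}

\section{Order of the Redundancy}\label{sec:main}
\subsection{General Distortion Measures}
The converse uses two conditions on a certificate. For some $\gamma\in(0,1/10]$
and $\kappa>0$, require
\begin{gather}
\Psi(p,q)+\kappa\int_{1/2-\gamma}^1(u-p)_+(u-q)_+\,du
\quad\text{is concave in each variable},\label{eq:curv}\\
\Psi\ge\psi+\kappa\quad\text{on }[\half-2\gamma,\half+2\gamma]^2.
\label{eq:gap}
\end{gather}

\begin{theorem}\label{thm:converse}
If a certificate that is tight at $D$ satisfies \eqref{eq:curv} and \eqref{eq:gap},
then there is $c>0$ such that, for all large $n$,
\[
L_n(D)\ge H_n(D)\ge nR(D)+c\,(n/\log n)^{1/9}.
\]
\end{theorem}

Condition \eqref{eq:curv} says that $-\partial_p^2\Psi\ge\kappa(p-q)_+$ for
$p\ge\half-\gamma$, and symmetrically in $q$. An encoder therefore pays for
speaking when its posterior is ahead of the other's. Condition \eqref{eq:gap} says
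that it is not optimal to stop near the prior. Both concern only the single-letter
problem.

\subsection{The AND Function}
Let $\mathcal Z=\{0,1\}$ and $d(x,y,z)=\ind\{z\ne xy\}$. The rate is positive
exactly when $D<1/4$.

\begin{theorem}\label{thm:and}
For every $0\le D<1/4$ there are $c,C>0$ such that, for all large $n$,
\[
c\,(n/\log n)^{1/9}\le H_n(D)-nR(D)\le L_n(D)-nR(D)\le C\,n^{1/3}(\log n)^{2/3}.
\]
\end{theorem}

For comparison, if one encoder observes both blocks and $0<D<1/4$, its redundancy
is at most $(\half+o(1))\log n$~\cite{fan}.

At $D=0$ the average and almost-sure constraints coincide, and
$R(0)=\log2+\frac14$~\cite{mi}. The problem is then unchanged if the two encoders,
rather than a listener, must know the output, because an output known to both is
constant on each product set. Thus two parties who find the intersection of two
uniformly random subsets of $\{1,\ldots,n\}$ without error need
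\[
\bigl(1+\tfrac14\log_2e\bigr)n+n^{\Theta(1)}
\]
bits on average.

\section{Proof of the Converse}\label{sec:converse}
For a deterministic code, let $W=1+\sum_iw_i+T_X+T_Y$. Suppose that
Theorem~\ref{thm:converse} fails. Fix the shared randomness so that the left side of
\eqref{eq:decomp} is at most its mean. This gives deterministic codes, along a
sequence of blocklengths, with
\[
W^9(\log n)/n\to0.
\]
Let $K\ge4$ be an integer to be chosen at the end, and set
\[
N=\lceil K^2W\rceil,\quad m=KN,\quad \sigma=\frac\gamma m,\quad
\theta=KmW,\quad \rho=\frac{KN\theta^2}{n\sigma^2},\quad
\varepsilon=\Bigl(\frac Wn\Bigr)^{1/3}.
\]
In this section $C$ denotes constants depending only on $\gamma$ and $\kappa$, and
limits are taken with $K$ fixed. Since $m=O(W)$ and $\rho n=O(W^7)$,
\begin{equation}
m^2\varepsilon\to0,\qquad m^4W/n\to0,\qquad\rho/\sigma\to0,\qquad
m^2\rho\log n\to0.
\label{eq:small}
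\end{equation}
Note also that $\sum_iw_i^{1/3}\le n\varepsilon$.

\subsection{Levels}
Fix a coordinate $i$. At a given node, let $o$ be the $i$th posterior of the silent
encoder. Call a convex $C^1$ function $\phi$ on $[0,1]$ \emph{admissible} at this
node if $\phi'$ is Lipschitz and
\[
\phi''(u)\le(u-o)_+\ind\{u\ge\half-\gamma\}.
\]
By \eqref{eq:curv}, $\Psi+\kappa\phi$ is then concave in the speaker's variable.
Choose an admissible $\phi_t$ at each node, possibly zero, and let $u_t,u_t^+$ be
the speaker's $i$th posterior before and after the bit. Lemma~\ref{lem:decomp} gives
\begin{equation}
\E\sum_t\bigl[\phi_t(u_t^+)-\phi_t(u_t)\bigr]\le w_i/\kappa.
\label{eq:compare}
\end{equation}

For $0\le k\le m$, let $a_k=\half+k\sigma$, and let $\tau_{ik}\le\infty$ be the first
time at which $q_i\ge a_k$. The \emph{level} $k_i(t)$ is the largest $k\le m$ such
that $q_i$ has reached $a_k$ by time $t$. Coordinate $i$ is \emph{tame} if
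\begin{equation}
p_i(t)\le a_k+2\sigma\quad\text{and}\quad\max\{p_i(t),q_i(t)\}\ge a_k-\sigma
\qquad\text{whenever }k=k_i(t)<m.
\label{eq:tame}
\end{equation}
It \emph{falls at level $k$} if $k_i(\infty)=k<m$ and $q_i(\infty)\le\half-\gamma$.

\begin{lemma}\label{lem:levels}
Coordinate $i$ is tame except with probability $Cm^4w_i$. For every $k\le m$,
\begin{equation}
\E\bigl(p_i(\tau_{ik})-a_k\bigr)_++\E\bigl(q_i(\tau_{ik})-a_k\bigr)_+\le Cw_i^{1/3}.
\label{eq:overshoot}
\end{equation}
\end{lemma}
\begin{proof}
Drop the index $i$ and write $\tau=\tau_{ik}$. Before $\tau$ we have $q<a_k$, so
$(u-a_k)_+^3/6$ is admissible at the nodes of encoder~1. By \eqref{eq:compare},
$\E(p(\tau)-a_k)_+^3\le Cw$. By Doob's inequality, $p$ exceeds $a_k+\sigma$ by time
$\tau$ with probability at most $Cw/\sigma^3$.

At the nodes of encoder~2 before $\tau$, the function $(u-\max\{p,a_k\})_+^3/6$ is
admissible and vanishes at the current value of $q$. Hence
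$\E(q(\tau)-\max\{p(\tau),a_k\})_+^3\le Cw$. This proves \eqref{eq:overshoot}.

Finally, let $f(p,q)=\int_{a_k-\sigma}^{a_k}(u-p)_+(u-q)_+\,du$. It is admissible in
either variable, and it vanishes at time $\tau$ if $\tau<\infty$. From that time on
it is a nonnegative submartingale with expected increase at most $w/\kappa$. Since
$f\ge\sigma^3/3$ when $\max\{p,q\}<a_k-\sigma$, the latter happens after $\tau$ with
probability at most $Cw/\sigma^3$. A union bound over $k$ completes the proof.
\end{proof}

\subsection{A Short Hint Does Not Predict Falls}
The next lemma says that a coordinate falls at a given level with probability at
most about $1/m$. This remains true for an observer who knows $X$ and holds a hint
that may depend on the future.

\begin{lemma}\label{lem:nopredict}
Let $\Theta$ be any finite-valued random variable, jointly distributed with $(X,Y)$.
For $k<m$, let $\chi_{ik}\in\{0,1\}$ be a function of $(X,\Theta,\Pi_{\tau_{ik}})$
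that vanishes when $\tau_{ik}=\infty$. Then
\[
\E\sum_{i,k}\chi_{ik}\ind\{i\text{ falls at level }k\}
\le\frac1m\E\sum_{i,k}\chi_{ik}+Cm\Bigl(n\varepsilon+\sqrt{nH(\Theta)}\Bigr).
\]
\end{lemma}
\begin{proof}
Fix $k\le m$ and write $\tau_i=\tau_{ik}$. We first show that
\begin{equation}
\sum_i\E\bigl|\Pr\{Y_i=1\mid X,\Theta,\Pi_{\tau_i}\}-q_i(\tau_i)\bigr|
\le C\Bigl(n\varepsilon+\sqrt{nH(\Theta)}\Bigr).
\label{eq:fair}
\end{equation}
Order the coordinates by $\tau_i$, breaking ties by index. The set $P_i$ of
predecessors of $i$ is determined by $\Pi_{\tau_i}$. For $t\ge\tau_i$, let
\[
q_i'(t)=\Pr\{Y_i=1\mid\Pi_t,Y_{P_i}\}.
\]
Conditioning also on $X$ does not change this probability. List the data
$\mathcal G_i=(X,\Pi_{\tau_i},Y_{P_i})$ in the chosen order. Each item determines
the preceding item and the corresponding bit of $Y$. The chain rule therefore gives
$\sum_iI(Y_i;\Theta\mid\mathcal G_i)\le H(\Theta)$. By the Pinsker and
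Cauchy--Schwarz inequalities,
\[
\sum_i\E\bigl|\Pr\{Y_i=1\mid\mathcal G_i,\Theta\}-q_i'(\tau_i)\bigr|
\le\sqrt{nH(\Theta)}.
\]

It remains to compare $q_i'$ with $q_i$. Put
$\delta_i=\E[h(q_i(\infty))-h(q_i'(\infty))]$. The chain rule given $\Pi$ yields
$\sum_i\delta_i=T_Y$. After $\tau_i$, the pair $(p_i,q_i')$ is a bi-martingale for
the filtration $(\Pi_t,Y_{P_i})$. Using $\Psi\ge\psi$ at the leaves, we obtain
\begin{align*}
\E\Psi(p_i(\tau_i),q_i'(\tau_i))
&\ge\E\bigl[h(p_i(\infty))+h(q_i'(\infty))\bigr]-s\E d_i\\
&=\Psi(\half,\half)-w_i-\delta_i
\ \ge\ \E\Psi(p_i(\tau_i),q_i(\tau_i))-w_i-\delta_i.
\end{align*}
For the rest of this paragraph, evaluate all posteriors at $\tau_i$. Given
$\Pi_{\tau_i}$, the mean of $q_i'$ is $q_i$. On $\{\tau_i<\infty\}$ we have
$q_i\ge a_k$, so \eqref{eq:curv} and Jensen's inequality give
\[
\E\bigl[(q_i'-\max\{p_i,q_i\})_+^3;\ \tau_i<\infty\bigr]\le C(w_i+\delta_i).
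\]
On the same event, $\max\{p_i,q_i\}-q_i\le(p_i-a_k)_+$. By \eqref{eq:overshoot},
\[
\E\bigl[|q_i'-q_i|;\ \tau_i<\infty\bigr]
=2\,\E\bigl[(q_i'-q_i)_+;\ \tau_i<\infty\bigr]\le C(w_i+\delta_i)^{1/3}.
\]
The event $\{\tau_i=\infty\}$ contributes at most $\sqrt{\delta_i}\le\delta_i^{1/3}$,
by Pinsker's inequality. Summing over $i$, and removing $Y_{P_i}$ from the
conditioning by Jensen's inequality, proves \eqref{eq:fair}.

Now let $k<m$. When $\tau_{ik}<\infty$,
\[
\gamma\ind\{i\text{ falls at level }k\}
\le\sigma+\bigl(q_i(\tau_{i,k+1})-a_{k+1}\bigr)_+
+\bigl(q_i(\tau_{ik})-Y_i\bigr)+\bigl(Y_i-q_i(\tau_{i,k+1})\bigr).
\]
Multiply by $\chi_{ik}$, sum, and take expectations. Apply \eqref{eq:overshoot} to
the second term on the right. Apply \eqref{eq:fair}, at levels $k$ and $k+1$, to the
last two. Since $\sigma/\gamma=1/m$, the lemma follows.
\end{proof}

\subsection{Windows}
For $0\le j\le N$, let $t_j\le\infty$ be the first time at which
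$\sum_ik_i(t)\ge jKn$. A pair $(i,k)$ with $k<m$ \emph{lies in window $j$} if
\[
t_j\le\tau_{ik}<\min\{t_{j+1},\tau_{i,k+1}\},\qquad0\le j<N.
\]
This is determined by $\Pi_{\tau_{ik}}$. If $i$ falls at level $k$, then $(i,k)$
lies in exactly one window. A window contains at most $n$ pairs with
$\tau_{ik}=t_j$. Each of its other pairs raises $\sum_ik_i$ strictly between $t_j$
and $t_{j+1}$. Hence
\begin{equation}
\text{each window contains at most }2Kn\text{ pairs}.
\label{eq:size}
\end{equation}

Let $U_j$ be the set of tame coordinates $i$ that fall at a level $k$ with $(i,k)$
in window $j$, and that satisfy
\begin{equation}
q_i(t)\le a_k-4\sigma\qquad\text{for all }t\ge t_{j+1}.
\label{eq:deep}
\end{equation}
These sets are disjoint functions of $\Pi$. Let $U$ be their union. By
\eqref{eq:tame}, such a coordinate has
\begin{equation}
a_k-\sigma\le p_i(t)\le a_k+2\sigma\qquad\text{for }t_{j+1}\le t\le\infty.
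\label{eq:stamp}
\end{equation}
Thus its final posterior $p_i(\infty)$ records the level at which it fell.

\begin{lemma}\label{lem:many}
$\E|U|\ge(2\gamma^2-C/K-o(1))\,n$.
\end{lemma}
\begin{proof}
Choose $i$ uniformly. Let $\alpha$ be the probability that it falls, and $\alpha'$ the
probability that $\tau_{im}<\infty$. By Lemmas~\ref{lem:decomp} and~\ref{lem:levels},
with probability $1-o(1)$ it is tame and ends outside the square in \eqref{eq:gap}.
In that case, if neither of the two events occurs, then $p_i(\infty)<\half-2\gamma$
and $q_i(\infty)\ge\half-\sigma$. Optional stopping of $q_i$ and $p_i$ at
$\tau_{im}$ gives
\[
\gamma\alpha'\le\alpha/2+\sigma+o(1),\qquad
2\gamma(1-\alpha-\alpha')\le(\alpha+\alpha')/2+o(1).
\]
The second inequality implies $\alpha+\alpha'\ge2\gamma-o(1)$. The first then implies
$\alpha\ge2\gamma^2-\sigma-o(1)$.

It remains to bound the failures of \eqref{eq:deep}. Fix $i$ and $j$, suppose that
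$k=k_i(t_{j+1})<m$, and let $t'$ be the first time $t\ge t_{j+1}$ with
$q_i(t)>a_k-4\sigma$. On $\{t'<\infty\}$,
\[
q_i(\tau_{i,k+1})-q_i(t')\le5\sigma+\sum_{l\le m}\bigl(q_i(\tau_{il})-a_l\bigr)_+
-\gamma\ind\{i\text{ falls at level }k\}.
\]
The left side has mean zero on this event. So the probability that $t'<\infty$ and
$i$ falls at level $k$ is at most $5/m+Cmw_i^{1/3}$. The sum over $i$ and $j$ is at
most $5n/K+Cm^2n\varepsilon$. Now use \eqref{eq:small}.
\end{proof}

\subsection{Consequences of Flatness}
Let $S$ contain each coordinate independently with probability $\rho$, independently
of $(X,Y)$. Put $E_j=S\cap U_j$ and $F_j=E_0\cup\cdots\cup E_{j-1}$. Let $B_j$ be the
set of $i\in S$ for which $k=k_i(t_j)<m$ and
\[
q_i(t_j)\le a_k-4\sigma,\qquad a_k-\sigma\le p_i(t_j)\le a_k+2\sigma.
\]
Then $F_j\subseteq B_j$, by \eqref{eq:deep} and \eqref{eq:stamp}. Unlike $F_j$, the
set $B_j$ is determined by $(\Pi_{t_j},S)$. Define
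\begin{align*}
\Phi_j(x)&=\log\bigl|\{x'\in A_{\Pi_{t_j}}:x'=x\text{ outside }B_j\}\bigr|
+\log\mu_{t_j}(x_{B_j}),\\
\Phi(x)&=\log|A_\Pi|+\log\mu_\infty(x),\\
\Gamma_j(x)&=\log\mu_\infty(x_{F_j})-\log\mu_{t_j}(x_{F_j}),\\
\Delta_j(x)&=\Phi_j(x)-\Phi(x)+\Gamma_j(x).
\end{align*}
We allow $\Phi_j=-\infty$, and we evaluate $\Delta_j$ only at points that agree with
$X$ outside $U$. Three properties are immediate.
\begin{enumerate}
\item[(i)] The function $\Phi_j$ is determined by $(\Pi_{t_j},S)$.
\item[(ii)] The function $\Delta_j$ does not depend on $x_{F_j}$.
\item[(iii)] As a function of $x_{E_j}$, $\Phi-\Gamma_j$ is affine with slopes
$\ell(p_i(\infty))$.
\end{enumerate}

\begin{lemma}\label{lem:flat}
For large $n$ and every $j<N$, $\E|\Delta_j(X)|\le CmW$.
\end{lemma}
\begin{proof}
By \eqref{eq:small}, we may assume $\rho\le\sigma$. Given $(\Pi_{t_j},S)$, order the
coordinates so that those of $B_j$ come last. For $t\ge t_j$, let $p_i'(t)$ be the
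probability that $X_i=1$ given $\Pi_t$, $S$, and the preceding bits of $X$. The chain
rule and Pinsker's inequality give
\begin{equation}
\E\sum_{i\in B_j}\bigl(p_i'(\infty)-p_i(\infty)\bigr)^2\le T_X.
\label{eq:finaltc}
\end{equation}
We transfer this bound back to time $t_j$.

Fix $i\in B_j$ with level $k$ at time $t_j$. Put $p=p_i(t_j)$ and $b=a_k-3\sigma$.
Define weights by $\xi_{t_j}=\sigma$ and
\[
\xi_{t+1}=\xi_t\,\frac{(b-q_i(t+1))_+}{\E[(b-q_i(t+1))_+\mid\Pi_t]},
\]
with $0/0=0$. By Jensen's inequality and induction, $0\le\xi_t\le(b-q_i(t))_+$. The
process $\xi$ is a martingale that moves only when encoder~2 speaks, so it remains a
martingale when bits of $X$ are revealed. Since $p_i'$ moves only when encoder~1
speaks, $\xi_t(p_i'(t)-p)^2$ is a submartingale. Taking expectations on the event
$\{i\in B_j\}$, we get
\begin{equation}
\sigma\,\E\bigl(p_i'(t_j)-p\bigr)^2
\le\E\bigl(p_i'(\infty)-p_i(\infty)\bigr)^2
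+\E\,\xi_\infty\bigl(p_i(\infty)-p\bigr)^2.
\label{eq:transfer}
\end{equation}
The cross term vanishes because $p_i'(\infty)$ has mean $p_i(\infty)$ given
$(\Pi,S)$.

Let $\phi(p)=\phi'(p)=0$ and $\phi''=\ind_{[b,1]}$. Since $p-b\ge2\sigma$, we have
$\phi(u)\ge\sigma(u-p)^2$ on $[0,1]$. The function $\xi_t\phi$ is admissible at the
nodes of encoder~1. By \eqref{eq:compare} and the independence of $S$, the last term
of \eqref{eq:transfer} is at most $C\rho w_i/\sigma$. Summing over $i$ and using
\eqref{eq:finaltc} gives
\[
\E\sum_{i\in B_j}\bigl(p_i'(t_j)-p_i(t_j)\bigr)^2\le CW/\sigma.
\]
Because $X$ is uniform on $A_{\Pi_{t_j}}$, the variable $\Phi_j(X)$ is the log ratio
of $\mu_{t_j}(X_{B_j})$ to the conditional probability of $X_{B_j}$ given
$(\Pi_{t_j},S,X_{B_j^c})$. The marginals on $B_j$ lie in $[\frac14,\frac34]$. The
chain rule and \eqref{eq:abs} therefore give $\E|\Phi_j(X)|\le CmW$. Likewise,
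\eqref{eq:abs} gives $\E|\Phi(X)|\le2+T_X$.

For $\Gamma_j$, observe that $\sigma\phi$ is admissible at the nodes of encoder~1
from time $t_j$ until $q_i$ first exceeds $a_k-4\sigma$. For $i\in F_j$ this never
happens, and $p_i(\infty)>b$. Hence \eqref{eq:compare} shows that
\[
\Sigma=\sum_{i\in F_j}\bigl(p_i(\infty)-p_i(t_j)\bigr)^2
\]
has mean at most $C\rho W/\sigma\le CW$. Given $(\Pi,S)$, a direct product
computation gives $\E_{\mu_\infty}e^{-\Gamma_j}=1$ and
$\E_{\mu_\infty}e^{\Gamma_j}\le e^{C\Sigma}$. By the Donsker--Varadhan inequality,
\[
\E|\Gamma_j(X)|\le T_X+\log2+C\,\E\Sigma\le CW.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}
\begin{proof}
\emph{Step 1: in most windows, $\Phi_j$ reveals the final posteriors.}
Let $\mathsf P_j$ be the law of $(\Pi,S,X_{F_j^c})$. Let $\mathsf Q_j$ be the law
obtained from it by redrawing $X_{E_j}$ from $\mu_\infty$, and let $\eta_j$ be their
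total variation distance. Given $(\Pi,S)$, apply the chain rule in the order
$F_N^c,E_{N-1},\ldots,E_0$. It gives $\sum_j\KL(\mathsf P_j\|\mathsf Q_j)\le T_X$.
Therefore
\[
\sum_j\eta_j\le\sqrt{NW}\le N/K.
\]

Mark each $i\in S\cap U$ independently with probability $1/(4\mu_\infty(X_i))$, where
$\mu_\infty(X_i)$ is the $i$th marginal evaluated at $X_i$. This probability lies in
$[\frac14,1]$. Let $J_j$ be the set of marked coordinates in $E_j$. Apply the same
marking rule under $\mathsf Q_j$. Under that law, $X_{J_j}$ is uniform given
$\Pi$, $S$, $J_j$, and the other bits of $X_{F_j^c}$.

Call window $j$ \emph{bad} if $|\Delta_j(x_{J_j},X_{J_j^c})|>\theta$ for more than
$1/25$ of the points $x_{J_j}\in\{0,1\}^{J_j}$. By (ii), this event is also defined
under $\mathsf Q_j$. There, Markov's inequality bounds its probability by
$25\,\mathsf Q_j\{|\Delta_j(X)|>\theta\}$. Lemma~\ref{lem:flat} now gives
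\begin{equation}
\E\#\{\text{bad windows}\}\le\sum_j\Bigl(26\eta_j+\frac{CmW}\theta\Bigr)
\le\frac{CN}K.
\label{eq:bad}
\end{equation}

For any set $J$, consider the function $x_J\mapsto\Phi_j(x_J,X_{J^c})$. If some affine
function is within $\theta$ of it on at least $24/25$ of the cube, choose one by a
fixed rule and let $\lambda^j(S,J)\in\R^J$ be its slope vector. Otherwise put
$\lambda^j(S,J)=0$. By (i), this vector is a function of $(X,\Pi_{t_j},S,J)$. If
window $j$ is not bad, then (iii) and Lemma~\ref{lem:affine} give
\begin{equation}
\sum_{i\in J_j}\bigl(\lambda_i^j(S,J_j)-\ell(p_i(\infty))\bigr)^2\le32\theta^2.
\label{eq:decode}
\end{equation}

\emph{Step 2: from marked coordinates to all coordinates.}
For every $i$ and $j$, define the prediction
\[
\widehat\ell_{ij}=\lambda_i^j\bigl(S\cup\{i\},J_j\cup\{i\}\bigr).
\]
Say that $i\in U_j$ is \emph{missed} if
$|\widehat\ell_{ij}-\ell(p_i(\infty))|>\sigma$. Given $(X,Y)$, this event is
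independent of the event that $i$ is sampled and marked, which has probability at
least $\rho/4$. By \eqref{eq:decode},
\[
\frac\rho4\,\E\#\{\text{missed}\}\le\E\#\{\text{marked and missed}\}
\le\frac{32N\theta^2}{\sigma^2}+\E\sum_{j\text{ bad}}|E_j|.
\]
Given $\Pi$, each $|E_j|$ is binomial, so
$\sum_j\E\bigl||E_j|-\rho|U_j|\bigr|\le\sqrt{\rho nN}$. By the choice of $\rho$,
\begin{equation}
\E\#\{\text{missed}\}\le\frac{Cn}K+4\,\E\sum_{j\text{ bad}}|U_j|.
\label{eq:missed}
\end{equation}

\emph{Step 3: the contradiction.}
Let the hint $\Theta$ consist of $S$, the sets $J_0,\ldots,J_{N-1}$, and the list of
bad windows. Then
\[
H(\Theta)\le n\bigl[h(\rho)+\rho\log(N+1)\bigr]+N\log2\le C\rho n\log n.
\]
By \eqref{eq:small}, the error term in Lemma~\ref{lem:nopredict} is $o(n)$. We apply
that lemma twice.

First let $\chi_{ik}$ indicate that $(i,k)$ lies in a bad window. By \eqref{eq:size}
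and \eqref{eq:bad},
\[
\E\sum_{j\text{ bad}}|U_j|\le\frac{2Kn}m\cdot\frac{CN}K+o(n)\le\frac{Cn}K+o(n).
\]
So \eqref{eq:missed} bounds the expected number of missed coordinates by
$Cn/K+o(n)$.

Next let $\chi_{ik}$ indicate that $(i,k)$ lies in a window $j$ for which
$|\widehat\ell_{ij}-\ell(a_k)|\le12\sigma$. This is a function of
$(X,\Theta,\Pi_{\tau_{ik}})$, because $t_j\le\tau_{ik}$. Since $\ell'\ge4$, at most
seven levels qualify for each $(i,j)$. Since $\ell'\le16/3$ on $[\frac14,\frac34]$,
\eqref{eq:stamp} shows that every coordinate of $U$ that is not missed falls at a
qualifying level. The expected number of these coordinates is therefore at most
$7nN/m+o(n)=7n/K+o(n)$.

Altogether, $\E|U|\le Cn/K+o(n)$. For sufficiently large $K$, this contradicts
Lemma~\ref{lem:many}.
\end{proof}

\section{Specialization to the AND Function}\label{sec:and}
Here $\psi(p,q)=h(p)+h(q)-s\min\{pq,1-pq\}$. We construct certificates
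$\Psi_\beta$, $0\le\beta<\half$, that satisfy \eqref{eq:curv} and \eqref{eq:gap}. We
then give protocols that nearly attain them, and show that one of the certificates
is tight at each $D<1/4$.

\subsection{Certificates}
For $\beta=0$, take $s=\infty$ and the function of Ma and Ishwar~\cite{mi},
\[
\Psi_0(p,q)=(1-q)h(p)-q\log p-q(1-p)\qquad(q\le p),
\]
extended by symmetry. It equals $\psi$ wherever $\psi$ is finite. Its two first
derivatives agree on the diagonal, so it is $C^1$ in the open square. For $q<p$,
\begin{equation}
\partial_q^2\Psi=0,\qquad\partial_p^2\Psi=-\omega(p)(p-q),
\label{eq:hessian}
\end{equation}
with $\omega(p)=1/(p^2(1-p))$. This proves \eqref{eq:curv}, and \eqref{eq:gap} is
trivial. In this case set $g\equiv0$ and $p^*=1$.

For $0<\beta<\half$, let $\Lambda(u,v)=(\ell(v)-\ell(u))/(v-u)$, extended smoothly to
$u=v$. Solve
\begin{equation}
g'(p)=-g(1-g)\Lambda(g,p),\qquad g(\half)=\beta.
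\label{eq:ode}
\end{equation}
The solution is decreasing, so it meets the diagonal at some
$p_0\in(\beta,\half)$. Redefine $g=p_0$ on $[0,p_0]$. For $p\ge\half$, the function
$z=-\ell(g)$ satisfies $z'\le(z+\ell(p))/(\half-\beta)$. Since $\ell$ is integrable,
$g$ extends to $p=1$ with $g(1)>0$. Writing $t=(\ell(p)-\ell(g))/2$, we have
$p-g=2\sqrt{p(1-p)g(1-g)}\,\sinh t$. Hence
\begin{equation}
g(1-g)\Lambda(g,p)^2=\frac{(t/\sinh t)^2}{p(1-p)},\qquad
|g'(p)|\le\frac1{2\sqrt{p(1-p)}}.
\label{eq:sinh}
\end{equation}

For $q\le p$, let $G(p,q)$ be the binary divergence $\KL(q\|g(p))$ if $q>g(p)$, and
zero otherwise. Extend $G$ by symmetry. Where $g(p)<q\le p$,
\begin{equation}
\partial_pG=(q-g)\Lambda(g,p),\qquad\partial_qG=(q-g)\Lambda(g,q).
\label{eq:grad}
\end{equation}
These derivatives agree on the diagonal and vanish at $q=g(p)$, so $G$ is $C^1$ in
the open square. On $\{pq\ge\half\}$ we have $G\ge\KL(\half\|\beta)>0$. Define
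\begin{equation}
\frac1{s(\beta)}=\max_{pq\ge1/2}\frac{2pq-1}{G(p,q)},\qquad
\Psi_\beta=h(p)+h(q)+G(p,q)-s(\beta)pq.
\label{eq:cert}
\end{equation}
Then $\Psi_\beta\ge\psi$ at slope $s(\beta)$. Near $(\half,\half)$ the difference is
$G>0$, which proves \eqref{eq:gap} for small $\gamma$ and $\kappa$.

Where $g(p)<q<p$, the function $\Psi_\beta$ is affine in $q$, and so is
$\partial_p^2\Psi_\beta$. Differentiating the identity
$(p-g)\Lambda(g,p)=\ell(p)-\ell(g)$ along \eqref{eq:ode} shows that
$\partial_p^2\Psi_\beta$ vanishes at $q=p$. At $q=g$ it equals
$h''(p)+g(1-g)\Lambda(g,p)^2$. By \eqref{eq:sinh}, equation \eqref{eq:hessian} holds
in this region with
\begin{equation}
\omega(p)=\frac{1-(t/\sinh t)^2}{p(1-p)(p-g(p))}>0.
\label{eq:omega}
\end{equation}
In the region where $G=0$, both second derivatives are at most $-4$. Thus
$\Psi_\beta$ is a certificate. If $\half-\gamma>p_0$, then $\omega$ is bounded away
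from zero on $[\half-\gamma,1)$, which proves \eqref{eq:curv} for small $\kappa$.

We next locate a maximizer $(p,q)$ in \eqref{eq:cert}, say with $q\le p$. It
minimizes $G-s(\beta)(2pq-1)$. It is interior, because the derivatives in
\eqref{eq:grad} tend to $+\infty$ as $p\to1$ and $q\to1$, respectively. Therefore
\[
(q-g)\Lambda(g,p)=2s(\beta)q,\qquad(q-g)\Lambda(g,q)=2s(\beta)p,
\]
so $p\Lambda(g,p)=q\Lambda(g,q)$. But
\[
u\Lambda(g,u)=\int_0^1\frac{u}{v(1-v)}\,dy,\qquad v=g+y(u-g),
\]
is strictly increasing in $u$. Hence the maximizer is a diagonal point $(p^*,p^*)$
with $1/\sqrt2<p^*<1$.

Finally, $g$ depends continuously on $\beta$, uniformly on $[\half,1]$, by
\eqref{eq:ode} and \eqref{eq:sinh}. So $s(\beta)$ is continuous on $(0,\half)$. Also
$s(\beta)\ge\KL(\half\|\beta)\to\infty$ as $\beta\to0$.

\subsection{Staircase Protocols}
The following protocol adapts the zero-error constructions of \cite{mi,bgpw}. Put
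\[
u_k=p^*-(p^*-\half)(1-k/r)^2\quad(0\le k\le r),\qquad u_{-1}=u_0,\quad u_{r+1}=u_r.
\]
The encoders alternate. At step $k=0,\ldots,r$, the speaker's posterior is $u_{k-1}$
and the listener's is $u_k$. The speaker sends a random bit that moves its posterior
to $u_{k+1}$ or to $g(u_k)$. Such a bit exists because $u_{k-1}$ lies between these
values. In the second case the protocol stops with output $0$. If this never happens,
it ends at $(p^*,p^*)$ with output $1$. Let $I_{\beta,r}$ and $D_{\beta,r}$ be its
information and distortion.

At every leaf, $\Psi_\beta$ equals $h(p)+h(q)$ minus $s(\beta)$ times the conditional
distortion, where $s(0)=\infty$. By \eqref{eq:hessian}, step $k$ decreases
$\E\Psi_\beta$ by at most
\[
\int_{u_k}^{u_{k+1}}(u_{k+1}-u)(u-u_k)\,\omega(u)\,du.
\]
Fix $\beta_1<\half$, and let constants now depend on $\beta_1$. For
$\beta\le\beta_1$ and $\half\le u<p^*$, we have $\omega(u)\le C/(p^*-u)$. In the
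integral, $(u_{k+1}-u)/(p^*-u)\le2/(r-k)$ and $u_{k+1}-u_k\le(r-k)/r^2$. The integral
is therefore at most $C(r-k)/r^4$. With
$V(\beta)=2\log2-\Psi_\beta(\half,\half)$, this gives
\begin{equation}
I_{\beta,r}+s(\beta)D_{\beta,r}\le V(\beta)+C/r^2,\qquad0\le\beta\le\beta_1.
\label{eq:stair}
\end{equation}

We also have $D_{\beta,r}\ge\frac14-\Pr\{\text{output }1\}$, and
\[
\limsup_{r\to\infty}\Pr\{\text{output }1\}
=\limsup_{r\to\infty}\prod_{k=0}^r
\Bigl(1-\frac{u_{k+1}-u_{k-1}}{u_{k+1}-g(u_k)}\Bigr)
\le\exp\Bigl(-2\int_{1/2}^{0.7}\frac{du}{u-g(u)}\Bigr).
\]
By \eqref{eq:sinh}, $u-g(u)\le\half-\beta+3(u-\half)$ on this interval. So the
right side tends to zero as $\beta\to\half$. Given $D<1/4$, we can thus fix
$\beta_1\in(0,\half)$ such that $D_{\beta_1,r}>D$ for all large $r$.

\subsection{Proof of Theorem~\ref{thm:and}}
\begin{proof}
Let $f$ be either $R$ or $R_{r+1}$, with $r$ large. We claim that some
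$\beta\in[0,\beta_1]$, depending only on $f$ and $D$, satisfies
\begin{equation}
f(D)+s(\beta)D\le V(\beta)+C/r^2.
\label{eq:claim}
\end{equation}
For $D=0$, take $\beta=0$ in \eqref{eq:stair}. For $D>0$, let $-s$ be a subgradient
of $f$ at $D$. If $s\ge s(\beta_1)$, choose $\beta\in(0,\beta_1]$ with $s(\beta)=s$.
Otherwise choose $\beta=\beta_1$, so that $D_{\beta,r}>D$. In both cases
\[
f(D)\le f(D_{\beta,r})+s\,(D_{\beta,r}-D)
\le I_{\beta,r}+s(\beta)(D_{\beta,r}-D),
\]
and \eqref{eq:stair} proves the claim.

Take $f=R$ and let $r\to\infty$. Together with \eqref{eq:weak}, this shows that
$\Psi_\beta$ is tight at $D$. Theorem~\ref{thm:converse} gives the lower bound.

Taking $f=R_{r+1}$ in \eqref{eq:claim} and using \eqref{eq:weak} gives
\[
R_{r+1}(D)\le R(D)+C/r^2.
\]
We now use the strong functional representation lemma of Li and El
Gamal~\cite{leg}, which sharpens~\cite{hjmr}. It states that a channel whose input and
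output share $I$ bits of information can be simulated exactly, using shared
randomness and a prefix-free code of expected length at most $I+\log_2(I+1)+5$ bits.
Run $n$ independent copies of a single-letter protocol in parallel. Simulate each
block of messages by this lemma, conditionally on the earlier blocks. Each
conditional mutual information is at most $n$ bits, and their expectations add up to
$n$ times the information of the protocol. The distortion is unchanged. Hence
\[
L_n(D)\le nR_{r+1}(D)+(r+1)\bigl(\log(n+1)+5\log2\bigr)
\le nR(D)+C\Bigl(\frac n{r^2}+r\log n\Bigr).
\]
The choice $r=\lceil(n/\log n)^{1/3}\rceil$ gives the upper bound.
\end{proof}

\end{document}
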